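\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{consequence}{Consequence}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\limits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\one}{{\bf 1}}
\newcommand{\hh}{{\bf h}}

\begin{document}
\title{All Correlators in Solvable Matrix Integrals\\ of Hypergeometric Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orlov evaluated the Harish-Chandra--Itzykson--Zuber integral, and its
complex matrix analogue, with the exponential replaced by any tau
function of hypergeometric type. We evaluate these integrals with an
arbitrary polynomial insertion. The answer is a sum of bordered
determinants whose kernels do not depend on the matrix size. We obtain
a character expansion of correlators of all orders and prove the pair
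correlator formula proposed by Morozov and Sifat. For the hypergeometric
functions ${}_pF_s$ we reduce the pair correlator to a finite sum of
determinants, indexed by the roots of an algebraic equation.
\end{abstract}

\section{Introduction}

A solvable angle integral turns a model of coupled random matrices into
a model of eigenvalues. The classical instance is the
Harish-Chandra--Itzykson--Zuber (HCIZ) integral \cite{HC,IZ}. Orlov
\cite{Or} showed that its weight $\exp\Tr XUYU^+$ may be replaced by any
tau function of hypergeometric type, and that the answer is still a
determinant (for the functions ${}_pF_s$ see also \cite{GR}). This gives
the partition functions of a large family of models. It does not give
the averages of the entries of $U$, which are needed for mixed
observables such as $\Tr M_1^aM_2^b$ or $\Tr M_1M_2M_1M_2$. Our aim is to
find all these averages, for every weight of \cite{Or}.

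For the exponential weight much is known. Shatashvili \cite{Sh} reduced
the correlators to integrals over Gelfand--Tsetlin patterns. Morozov's
formula for the pair correlator \cite{Mo} was proved and put in
determinant form in \cite{BE,Ey}. Eynard and Prats Ferrer \cite{EP} found
a determinant formula for all correlators by means of Gaussian integrals
over triangular matrices. Drachov and Morozov \cite{DM} expressed the
correlators through the Dunkl kernel. Morozov and Sifat \cite{MS1}
proposed a character expansion of the pair correlator and tested it for
matrices of sizes 2 and 3. They list its extension to higher correlators
as an open problem \cite{MS2}. We know of no formulae of this kind for
the other weights of \cite{Or}.

Our main results are Theorems \ref{thU} and \ref{thZ}. They give the
correlators of any order $2k$, for any weight of hypergeometric type,
over unitary and over complex matrices. Their case $k=0$ is Theorems 1
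and 2 of \cite{Or}. They rest on Theorem \ref{thW}, a Weyl-type
determinant formula for certain operator-valued characters. Theorem
\ref{thP} sums the answer for $k=1$ and rational parameter function $r$.
For $k\ge2$ the answer remains a $k$-fold series of determinants, and we
do not reduce it to a finite sum for rational $r$.

Several ideas are borrowed. Equations of Knizhnik--Zamolodchikov type
for traces of intertwiners, of which Lemma \ref{lemKZ} is a
finite-dimensional variant, are studied in \cite{Et,EV}. Spaces of
functions cut out by one-point conditions, and their Baker functions,
come from Wilson \cite{Wi}. The substitution of Gaudin Hamiltonians into
the Calogero--Moser Lax matrix appears in \cite{MTV,ALTZ}, and in the
trigonometric case in \cite{BLZZ}. What we need about these objects is
proved below. We now fix the notation.

{\bf Tau functions of hypergeometric type}. Let $r$ be a function on the
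positive integers with $r(1)\cdots r(n-1)\ne0$. All partitions have at
most $n$ parts. Let $s_\lambda$ be the Schur function,
$d_\lambda=s_\lambda(I_n)$, $H_\lambda$ the hook product and
$r_\lambda(n)=\prod_{(i,j)\in\lambda}r(n+j-i)$. The two weights of
\cite{Or} are
\begin{equation}\label{tau}
\tau_r(n,M,I_n)=\sum_\lambda r_\lambda(n)d_\lambda s_\lambda(M),\qquad
\tau_r(n,{\bf t}_\infty,M)=\sum_\lambda \frac{r_\lambda(n)}{H_\lambda}s_\lambda(M).
\end{equation}
For $r(h)=1/h$ the first one is $e^{\Tr M}$. Put $g(0)=1$,
$g(h)=r(1)\cdots r(h)$, and
\begin{equation}\label{Kc}
K(t)=\sum_{h\ge0}g(h)t^h,\qquad c_n=\prod_{h=0}^{n-1}g(h)^{-1}.
\end{equation}
Write $h_j=\lambda_j+n-j$ and $\hh(\lambda)=\{h_1,\dots,h_n\}$. Then
$r_\lambda(n)=c_n\prod_j g(h_j)$.

The matrices $X,Y$ are diagonal, each with distinct nonzero entries
$x_i$, $y_i$. We assume that $\max|x_i|\max|y_j|$ is less than the radius
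of convergence of $K$. (For divergent $K$, Theorems \ref{thU} and
\ref{thZ} hold as formal series in the $g(h)$.) With the normalized Haar
measure $d_*U$ we put
\[
\langle F\rangle_r=\int_{U(n)}F(U)\,\tau_r(n,XUYU^+,I_n)\,d_*U .
\]
Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Theorem 1 of \cite{Or} states that
\begin{equation}\label{orlov}
\langle 1\rangle_r=c_n\frac{\det K(x_iy_j)}{\Delta(x)\Delta(y)} .
\end{equation}

{\bf Correlators}. Let $V=\mathbb C^n$ and $\xi(X;w)=X(X-w)^{-1}$. Take
distinct nonzero numbers $w_1,\dots,w_k$ outside the spectrum of $X$, and
likewise $v_1,\dots,v_k$ for $Y$. For permutations
$\sigma,\sigma'\in S_k$ acting on $V^{\otimes k}$ put
\begin{equation}\label{F}
F_{\sigma\sigma'}(U)=\Tr_{V^{\otimes k}}\Big[\sigma\,
\Big(\bigotimes_{p=1}^k\xi(X;w_p)\Big)\,\sigma'\,
\Big(\bigotimes_{p=1}^kU\xi(Y;v_p)U^+\Big)\Big].
\end{equation}
This is a product of traces of alternating words, one for each cycle of
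$\sigma\sigma'$; compare \cite{EP}.

These functions generate all correlators. Indeed, the weight is invariant
under left and right multiplication of $U$ by diagonal unitary matrices.
So a monomial in $U_{ij},\overline{U_{ij}}$ has zero average unless it has
the form $\prod_pU_{i_pj_p}\overline{U_{i_{\sigma(p)}j_p}}$. Since
$\Res_{w=x_i}\xi(X;w)=-x_ie_{ii}$, every such monomial is, up to a
factor, an iterated residue of a function (\ref{F}) at $w_p=x_{i_p}$,
$v_p=y_{j_p}$.

\section{Auxiliary formulae}

{\bf Diagrams}. A {\em diagram} $D$ of size $k$ is a pair of integer
sequences
\[
a_1>\dots>a_m\ge0,\qquad b_1>\dots>b_m,\qquad b_l>a_l,\qquad
\sum_l(b_l-a_l)=k .
\]
An integer $h\ge0$ is {\em free} for $D$ if it lies in none of the
intervals $[a_l,b_l]$.

Let $\lambda\subset\mu$ and $|\mu|-|\lambda|=k$. The rows with
$\lambda_j<\mu_j$ define a diagram: $a_l$ and $b_l$ are the values of
$\lambda_j+n-j$ and $\mu_j+n-j$ in these rows. The other rows give $n-m$
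free integers, common to $\hh(\lambda)$ and $\hh(\mu)$. Conversely, a
diagram with $m\le n$ and any set $\mathcal H$ of $n-m$ free integers
come from exactly one pair $\lambda\subset\mu$. Weyl's dimension formula
gives
\begin{equation}\label{dim}
\frac{d_\mu}{d_\lambda}=\frac{\Delta(b)}{\Delta(a)}
\prod_{h\in\mathcal H}\rho_D(h),\qquad
\rho_D(h)=\prod_{l=1}^m\frac{b_l-h}{a_l-h}.
\end{equation}

A {\em tableau} $T$ of $D$ is a sequence of $k$ unit steps to the right
which moves $m$ particles from the sites $a_l$ to the sites $b_l$, with
no two particles ever on the same site. Let $c_p(T)$ be the site left at
step $p$. Tableaux of $D$ are the same as standard tableaux of shape
$\mu/\lambda$, and $c_p(T)$ is $n-1$ plus the content of the node $p$.

Let $M_D$ have the orthonormal basis $e_T$; its dimension is at most
$k!$. The transpositions $P_{pq}\in S_k$ act on it by Young's orthogonal
form:
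\[
P_{p,p+1}e_T=\delta^{-1}e_T+\sqrt{1-\delta^{-2}}\;e_{T'},\qquad
\delta=c_{p+1}(T)-c_p(T).
\]
Here $T'$ is $T$ with the steps $p,p+1$ exchanged; the second term is
absent if $\delta=\pm1$. Put $C_1e_T=c_1(T)e_T$ and
$C_p=P_{1p}C_1P_{1p}$.

Let $(\pi,V_\lambda)$ be the polynomial representation of $GL_n$ with
character $s_\lambda$, and let $\Pi$ be the representation on
$V^{\otimes k}\otimes V_\lambda$. We write $e_{ij}^{(p)}$ for a matrix
unit in the $p$-th factor $V$, and $E_{ij}$ for the generators of $gl_n$.
Put $\Omega_p=\sum_{i,j}e^{(p)}_{ij}\pi(E_{ji})$. We use the standard
decomposition
\begin{equation}\label{SW}
V^{\otimes k}\otimes V_\lambda=\bigoplus_\mu V_\mu\otimes M_D,\qquad
\Omega_p+n-1=C_p\ \hbox{ on } M_D ,
\end{equation}
where $D$ is the diagram of $\lambda\subset\mu$, and $S_k$ acts on $M_D$
as above. It follows from Schur--Weyl duality and Young's orthogonal form
\cite{OV}: if $V_\lambda$ is realized in $V^{\otimes|\lambda|}$, then
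$\Omega_1$ is a Jucys--Murphy element.

{\bf Gaudin operators and Baker functions}. On $M_D$ put
\begin{equation}\label{G}
G_p(w)=C_p+\sum_{q\ne p}\frac{w_q}{w_q-w_p}P_{pq},\qquad p=1,\dots,k .
\end{equation}
By (\ref{SW}), $w_p(G_p-n+1)$ are the Gaudin Hamiltonians \cite{Ga} with
marked points $0,1/w_1,\dots,1/w_k$. Hence the $G_p(w)$ commute. For real
$w$ they are real symmetric matrices.

Let $\one$ be the column of $k$ ones and let $\zeta(x)$ be the row with
entries $\zeta_q(x)=w_q/(x-w_q)$. Define a $k\times k$ matrix $L$ with
commuting entries, and a polynomial $\chi_D$:
\begin{equation}\label{L}
L_{pp}=G_p(w)+1,\qquad L_{pq}=\frac{w_q}{w_q-w_p}\ \ (p\ne q),\qquad
\chi_D(z)=\prod_{l=1}^m\prod_{h=a_l+1}^{b_l}(h-z).
\end{equation}
For $h$ free, or equal to one of the $a_l$, the {\em Baker function} is
\begin{equation}\label{psi}
\psi^D_h(x;w)=x^h\lim_{z\to h}\frac{\det\big(L-z+\one\zeta(x)\big)}{\chi_D(z)}
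\ \in\End M_D .
\end{equation}
For free $h$ the denominator does not vanish. For $h=a_l$ the existence
of the limit is part of Theorem \ref{thW}. None of these objects depends
on $n$ or $r$.

{\bf Partial traces}. For an operator $A$ on
$V^{\otimes k}\otimes V_\lambda$, let $A^\mu\in\End M_D$ be the trace over
$V_\mu$ of its diagonal block in (\ref{SW}). This operation is invariant
under conjugation by $GL_n$, so $[\Pi(E_{ij}),A]^\mu=0$. If $B,B'$ commute
with $GL_n$, then $(BAB')^\mu=BA^\mu B'$. By Schur's lemma,
\begin{equation}\label{avU}
\int_{U(n)}\Pi(U)A\,\Pi(U)^+d_*U=\bigoplus_\mu d_\mu^{-1}\,I\otimes A^\mu .
\end{equation}
Let $d\gamma(Z)$ be the normalized Gaussian measure, proportional to
$e^{-\Tr ZZ^+}$, on complex $n\times n$ matrices. Then
\begin{equation}\label{avZ}
\int\Pi(Z)A\,\Pi(Z)^+d\gamma(Z)=\bigoplus_\mu H_\mu\,I\otimes A^\mu .
\end{equation}
To see this, replace $Z$ by $U_1ZU_2$, apply (\ref{avU}) twice, and use
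$\int s_\mu(ZZ^+)d\gamma=H_\mu d_\mu^2$ \cite{Mac,Or}.

\section{Operator-valued characters as determinants}

Put
\[
\Xi(X;w)=\xi(X;w_1)\otimes\dots\otimes\xi(X;w_k)\otimes\pi(X),\qquad
\Phi_{\lambda\mu}(X;w)=\Xi(X;w)^\mu .
\]
For $k=0$ the function $\Phi_{\lambda\lambda}$ is the Schur function.

\begin{theorem}\label{thW}
Let $D$ be the diagram of $\lambda\subset\mu$. The limit (\ref{psi})
exists for all $h\in\hh(\lambda)$, and
\begin{equation}\label{weyl}
\Phi_{\lambda\mu}(X;w)=\frac{d_\mu}{d_\lambda}\,
\frac{\det\big(\psi^D_{h_j}(x_i;w)\big)_{i,j=1}^n}{\Delta(x)},\qquad
h_j=\lambda_j+n-j .
\end{equation}
\end{theorem}

We need three lemmas. Write $\theta=x\,\partial/\partial x$ and
$\theta_1=x_1\,\partial/\partial x_1$.

\begin{lemma}\label{lemKZ}
The function $N=\Delta(x)\Phi_{\lambda\mu}$ is antisymmetric in
$x_1,\dots,x_n$, and $N\prod_{i,p}(x_i-w_p)$ is a polynomial in them. For
every $p$,
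\begin{equation}\label{KZ}
\big(\theta_1-G_p(w)\big)\Big(\frac{x_1-w_p}{x_1}N\Big)=0
\quad\hbox{at }x_1=w_p .
\end{equation}
\end{lemma}

{\em Proof}. Antisymmetry follows from invariance under conjugation, and
the second claim from the form of $\Xi$.

Let $\Xi_p$ be $\Xi$ with its $p$-th factor replaced by the identity, and
put $\varphi_j=(e^{(p)}_{jj}\Xi_p)^\mu$. For $j\ne1$ we have
\[
[e_{1j},\xi(X;w_q)]=\frac{w_q(x_1-x_j)}{x_j(x_1-w_q)}\,e_{1j}\,\xi(X;w_q),
\qquad
[\pi(E_{1j}),\pi(X)]=-\frac{x_1-x_j}{x_j}\,\pi(E_{1j})\pi(X).
\]
Hence the identity $[\Pi(E_{1j}),e^{(p)}_{j1}\Xi_p]^\mu=0$ reads
\[
\big(e^{(p)}_{j1}\pi(E_{1j})\Xi_p\big)^\mu
=\frac{x_j(\varphi_1-\varphi_j)}{x_1-x_j}
+\sum_{q\ne p}\frac{w_q}{x_1-w_q}\big(e^{(p)}_{j1}e^{(q)}_{1j}\Xi_p\big)^\mu .
\]
For $j=1$ the same formula holds with the first term on the right
replaced by $\theta_1\varphi_1$. This is because
$\theta_1\pi(X)=\pi(E_{11})\pi(X)$ and
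$\theta_1\xi(X;w_q)=-w_q(x_1-w_q)^{-1}e_{11}\xi(X;w_q)$.

Now sum over $j$, using
$\sum_je^{(p)}_{j1}\pi(E_{1j})=\Omega_pe^{(p)}_{11}$ and
$\sum_je^{(p)}_{j1}e^{(q)}_{1j}=P_{pq}e^{(p)}_{11}$. We get
\begin{equation}\label{dunkl}
\theta_1\varphi_1+\sum_{j\ne1}\frac{x_j(\varphi_1-\varphi_j)}{x_1-x_j}
=\Big(\Omega_p+\sum_{q\ne p}\frac{w_q}{w_q-x_1}P_{pq}\Big)\varphi_1 .
\end{equation}
On the other hand,
\[
\frac{x_1-w_p}{x_1}N=\Delta(x)\Big(\varphi_1+\frac{x_1-w_p}{x_1}
\sum_{j\ne1}\frac{x_j}{x_j-w_p}\varphi_j\Big),
\]
and the $\varphi_j$ are regular at $x_1=w_p$. At that point this function
equals $\Delta\varphi_1$. Since
$\theta_1\log\Delta=n-1+\sum_{j\ne1}x_j/(x_1-x_j)$, its
$\theta_1$-derivative there is $\Delta$ times the sum of $(n-1)\varphi_1$
and the left side of (\ref{dunkl}). By (\ref{SW}) and (\ref{G}) this is
$G_p\Delta\varphi_1$. $\Box$

\medskip
Fix numbers $\varepsilon_1,\dots,\varepsilon_k$. Let $\mathcal W$ be the
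space of functions $f(x)$ such that $f\prod_p(x-w_p)$ is a polynomial and
\begin{equation}\label{cond}
(\theta-\varepsilon_p)\Big(\frac{x-w_p}{x}f\Big)=0\quad\hbox{at }x=w_p,
\qquad p=1,\dots,k .
\end{equation}
For $f\ne0$ let $o(f)$ be its order at $0$ and $e(f)$ its degree at
$\infty$. Call $o(f)-e(f)$ the {\em defect} of $f$.

\begin{lemma}\label{lemWr}
The sum of the defects of linearly independent
$f_1,\dots,f_\nu\in\mathcal W$ is at most $k$.
\end{lemma}

{\em Proof}. The Wronskian $\det(\theta^{j-1}f_i)$ is a nonzero rational
function. Its order at $0$ is at least $\sum o(f_i)$, and its degree at
$\infty$ is at most $\sum e(f_i)$.

By (\ref{cond}), an element of $\mathcal W$ that is regular at $w_p$
vanishes there. So the span of the $f_i$ has a basis whose orders at
$w_p$ are distinct and at least $-1,1,2,\dots,\nu-1$ respectively. The
order of the Wronskian at $w_p$ is the sum of these orders minus
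$\nu(\nu-1)/2$, hence at least $-1$.

Thus the Wronskian has at most $k$ poles in $\mathbb C\setminus\{0\}$,
counted with multiplicity. Its order at $0$ therefore exceeds its degree
at $\infty$ by at most $k$. $\Box$

\medskip
In the next lemma $L$ and $\psi^D_h$ are given by (\ref{L}) and
(\ref{psi}) with $G_p$ replaced by $\varepsilon_p$.

\begin{lemma}\label{lemU}
Let $N(x_1,\dots,x_n)\in\Lambda^n\mathcal W$. Suppose that the leading
term of $N(tx_1,\dots,tx_n)$ as $t\to\infty$ is the alternant
$\det((tx_i)^{h_j})$ with exponents $\hh(\lambda)$. Suppose that its
leading term as $t\to0$ is a nonzero multiple of the alternant with
exponents $\hh(\mu)$. Then the limit (\ref{psi}) exists for all
$h\in\hh(\lambda)$, and $N=\det\psi^D_{h_j}(x_i)$.
\end{lemma}

{\em Proof}. {\em Step 1: $N$ is a single determinant.} Restrict to the
finite-dimensional subspace of $\mathcal W$ on which $e(f)$ is below a
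sufficiently large bound. The filtrations by $o$ and by $e$ are two
complete flags in it, and two flags have a common adapted basis. So there
is a basis $\{f_i\}$ with distinct $o(f_i)$ and distinct $e(f_i)$.

Expand $N=\sum_I\gamma_I\det(f_i(x_j))_{i\in I}$ over $n$-element sets
$I$. The leading terms of these determinants, at $0$ and at $\infty$, are
alternants with exponents $o(I)$ and $e(I)$. Different $I$ give different
alternants, so they cannot cancel. Hence $\gamma_I\neq0$ implies
\[
\sum_{i\in I}o(f_i)\ge\sum_{h\in\hh(\mu)}h,\qquad
\sum_{i\in I}e(f_i)\le\sum_{h\in\hh(\lambda)}h .
\]
The total defect of $I$ is then at least $|\mu|-|\lambda|=k$. By Lemma
\ref{lemWr} both inequalities are equalities. So every $I$ that occurs
contributes to both leading terms of $N$. Therefore only one $I$ occurs,
and $e(I)=\hh(\lambda)$, $o(I)=\hh(\mu)$.

The total defect of $I$ is the largest that Lemma \ref{lemWr} allows.
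Hence every $f_i$ with $i\in I$ has defect $\ge0$, and every other $f_i$
has defect $\le0$.

{\em Step 2: the spectrum of $L$.} For an integer $h\ge0$, the rational
functions with at most simple poles at the $w_q$, no other finite poles,
and $o(f)\ge h\ge e(f)$ are
\[
f=x^h\Big(u_0+\sum_qu_q\zeta_q(x)\Big).
\]
For such $f$ the condition (\ref{cond}) is
\[
(h-1)u_p+u_0+\sum_{q\ne p}\frac{w_qu_q}{w_p-w_q}=\varepsilon_pu_p,
\qquad\hbox{that is,}\qquad (L-h)u=u_0\one .
\]
Each $f_i$ with $i\in I$ and $e(f_i)<h\le o(f_i)$ has $u_0=0$, and so
gives a vector in $\ker(L-h)$. These vectors are independent. Since
$e\le o$ on $I$, their number is
\[
\#\{h'\in\hh(\lambda):h'<h\}-\#\{h'\in\hh(\mu):h'<h\}
=\#\{l:a_l<h\le b_l\}.
\]
These numbers add up to $k$ as $h$ varies. So $L$ is diagonalizable and
$\det(L-z)=\chi_D(z)$.

{\em Step 3: the basis of Baker functions.} Let $h\in\hh(\lambda)$. The
$f_i$ with $i\in I$ and $e(f_i)=h$ has $o(f_i)\ge h$ and $u_0\neq0$. Hence
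$\one$ lies in the image of $L-h$. As $L$ is diagonalizable,
$(L-z)^{-1}\one$ is regular at $z=h$, and its value $u$ there solves
$(L-h)u=\one$. We also have
\[
\frac{\det(L-z+\one\zeta)}{\det(L-z)}=1+\zeta(L-z)^{-1}\one .
\]
So the limit (\ref{psi}) exists, and $\psi_h^D=x^h(1+\zeta u)$ belongs to
$\mathcal W$.

In the basis $\{f_i\}$ the function $\psi^D_h$ involves only elements
with $o(f_i)\ge h\ge e(f_i)$. Such an element either has positive defect
or has $e(f_i)=h\in e(I)$. In both cases $i\in I$. The $n$ functions
$\psi^D_h$ have distinct degrees, so they form a basis of the span of
$\{f_i\}_{i\in I}$. Thus $N$ is proportional to
$\det\psi^D_{h_j}(x_i)$. The leading terms at infinity agree, so the
factor is 1. $\Box$

\medskip
{\em Proof of Theorem \ref{thW}}. We first find the leading terms of
$\Phi_{\lambda\mu}$. As $t\to0$,
\[
\Phi_{\lambda\mu}(tX;w)=t^{|\mu|}\Big(\prod_p(-w_p)^{-1}s_\mu(X)\,I+O(t)\Big).
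\]
As $t\to\infty$, the leading term is $t^{|\lambda|}(I\otimes\pi(X))^\mu$.
Take $B\in\End M_D$ and extend it by zero to the other summands of
(\ref{SW}). Its trace over $V^{\otimes k}$ commutes with $GL_n$ on
$V_\lambda$, so it is the scalar $(d_\mu/d_\lambda)\Tr_{M_D}B$. Since $B$
is arbitrary,
\[
(I\otimes\pi(X))^\mu=\frac{d_\mu}{d_\lambda}\,s_\lambda(X)\,I .
\]

Let $w$ be real. Then the $G_p(w)$ are simultaneously diagonalizable. Let
$\ell$ be a joint left eigenvector, with eigenvalues $\varepsilon_p$, and
let $\eta\in M_D$ satisfy $\ell(\eta)=1$. By Lemma \ref{lemKZ} and the
leading terms just found, the function
$(d_\lambda/d_\mu)\Delta(x)\,\ell(\Phi_{\lambda\mu}\eta)$ satisfies the
hypotheses of Lemma \ref{lemU}. Such vectors $\eta$ span $M_D$, and the
$\ell$ span its dual. This proves the theorem for real $w$.

The existence of the limit means that certain $z$-derivatives of the
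numerator in (\ref{psi}) vanish. This and (\ref{weyl}) are rational
identities in $w$, so they hold for all admissible $w$. $\Box$

\section{Angle integration and integration over complex matrices with
insertions}

For a diagram $D$ define the kernel
\begin{equation}\label{KD}
K_D(x,y)=\sum_{h\ {\rm free}}g(h)\,\rho_D(h)\,
\psi^D_h(x;w)\otimes\psi^D_h(y;v)
\end{equation}
and the bordered determinant of size $n+m$
\begin{equation}\label{BD}
B_D=(-1)^m\det\begin{pmatrix}
K_D(x_i,y_j)&\psi^D_{a_l}(x_i;w)\otimes I\\[1mm]
I\otimes\psi^D_{a_{l'}}(y_j;v)&0\end{pmatrix}.
\end{equation}
Here $1\le i,j\le n$ and $1\le l,l'\le m$. All entries lie in the
commutative algebra generated by $G_p(w)\otimes I$ and $I\otimes G_p(v)$.
The series (\ref{KD}) converges, since $\rho_D(h)$ and $x^{-h}\psi_h^D$
stay bounded as $h\to\infty$. Finally put
\[
\omega_D=\frac{\Delta(b)}{\Delta(a)}\prod_{l=1}^mg(a_l),\qquad
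\Tr_{\sigma\sigma'}(A\otimes A')=\Tr_{M_D}(\sigma A\sigma'A') .
\]

\begin{theorem}\label{thU}
For every $\lambda$ and all $\sigma,\sigma'\in S_k$,
\begin{equation}\label{char}
\int_{U(n)}F_{\sigma\sigma'}(U)\,s_\lambda(XUYU^+)\,d_*U
=\sum_\mu\frac{d_\mu}{d_\lambda^2}\,
\frac{\Tr_{M_D}\big[\sigma\det\psi^D_{h_j}(x_i;w)\;\sigma'
\det\psi^D_{h_j}(y_i;v)\big]}{\Delta(x)\Delta(y)},
\end{equation}
where $\mu\supset\lambda$ and $|\mu|=|\lambda|+k$. For every $r$,
\begin{equation}\label{main}
\langle F_{\sigma\sigma'}\rangle_r=\frac{c_n}{\Delta(x)\Delta(y)}
\sum_D\omega_D\Tr_{\sigma\sigma'}B_D ,
\end{equation}
where $D$ runs over the diagrams of size $k$ with $m\le n$.
\end{theorem}

{\em Proof}. The integrand in (\ref{char}) is the trace over
$V^{\otimes k}\otimes V_\lambda$ of
\[
\sigma\,\Xi(X;w)\,\sigma'\,\Pi(U)\,\Xi(Y;v)\,\Pi(U)^+ .
\]
By (\ref{avU}) its integral is
\begin{equation}\label{PhiPhi}
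\sum_\mu d_\mu^{-1}\Tr_{M_D}\big[\sigma\,\Phi_{\lambda\mu}(X;w)\,
\sigma'\,\Phi_{\lambda\mu}(Y;v)\big].
\end{equation}
Theorem \ref{thW} turns this into (\ref{char}).

Multiply (\ref{char}) by $r_\lambda(n)d_\lambda=c_nd_\lambda\prod_jg(h_j)$
and sum over $\lambda$. We have
$|s_\lambda(XUYU^+)|\le d_\lambda(\|X\|\|Y\|)^{|\lambda|}$ and
$\|\Phi_{\lambda\mu}(X;w)\|\le{\rm const}\cdot d_\mu\|X\|^{|\lambda|}$,
and the dimensions grow polynomially. So we may integrate term by term,
and the sum over $(\lambda,\mu)$ converges absolutely.

Pass from $(\lambda,\mu)$ to $(D,\mathcal H)$ and use (\ref{dim}). For
fixed $D$ the sum is
$c_n\omega_D/(\Delta(x)\Delta(y))$ times $\Tr_{\sigma\sigma'}$ of
\[
\sum_{\mathcal H}\ \prod_{h\in\mathcal H}g(h)\rho_D(h)\;
\det\big(\psi^D_h(x_i;w)\big)\otimes\det\big(\psi^D_h(y_i;v)\big).
\]
The columns of both determinants are labelled by
$h\in\{a_1,\dots,a_m\}\cup\mathcal H$. By the Cauchy--Binet formula this
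sum is the coefficient of $t^m$ in
\begin{equation}\label{tdet}
\det\Big(K_D(x_i,y_j)+t\sum_{l=1}^m
\psi^D_{a_l}(x_i;w)\otimes\psi^D_{a_l}(y_j;v)\Big)_{i,j=1}^n ,
\end{equation}
and that coefficient is $B_D$. $\Box$

\medskip
For $k=0$ the only diagram is empty, $K_D(x,y)=K(xy)$, and (\ref{main})
is (\ref{orlov}). Multiplying (\ref{char}) by $1/H_\lambda$ and summing
gives a character expansion of all HCIZ correlators, as asked for in
\cite{MS2}. In the same way (\ref{char}) applies to any weight that has
a Schur function expansion, whether or not it is a tau function.

\begin{theorem}\label{thZ}
Let $F_{\sigma\sigma'}(Z)$ be (\ref{F}) with $U$ replaced by a complex
matrix $Z$. Then
\begin{equation}\label{mainZ}
\int F_{\sigma\sigma'}(Z)\,\tau_r(n,{\bf t}_\infty,XZYZ^+)\,d\gamma(Z)
=\frac{c_n}{\Delta(x)\Delta(y)}\sum_D\omega_D
\prod_{l=1}^m\frac{b_l!}{a_l!}\;\Tr_{\sigma\sigma'}B_D .
\end{equation}
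\end{theorem}

{\em Proof}. Use (\ref{avZ}) in place of (\ref{avU}). The coefficient of
the term $(\lambda,\mu)$ changes from $r_\lambda(n)d_\lambda/d_\mu$ to
$r_\lambda(n)H_\mu/H_\lambda$. Since
$H_\lambda d_\lambda=\prod_jh_j!/(n-j)!$, the ratio of the two is
$\prod_lb_l!/a_l!$, which depends only on $D$.

Termwise integration is justified by the bounds
$|s_\lambda(XZYZ^+)|\le(\|X\|\|Y\|)^{|\lambda|}s_\lambda(ZZ^+)$ and
$|F_{\sigma\sigma'}(Z)|\le{\rm const}\,(\Tr ZZ^+)^k$, together with
\[
\frac1{H_\lambda}\int(\Tr ZZ^+)^ks_\lambda(ZZ^+)\,d\gamma
\le k!\sum_\mu\frac{H_\mu}{H_\lambda}\,d_\mu^2 .
\]
The right side grows polynomially in $|\lambda|$. $\Box$

\medskip
We turn to the formula proposed in \cite{MS1}. Let
\[
\mathcal J_i=x_i\frac{\partial}{\partial x_i}
+\sum_{j\ne i}\frac{x_j}{x_i-x_j}(1-s_{ij}),
\]
where $s_{ij}$ exchanges $x_i$ and $x_j$. Write $\lambda\nearrow\mu$ if
$\mu/\lambda$ is a single node, and let $c(\mu/\lambda)$ be its content.
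Following \cite{MS1}, put
\[
\mathcal P^{(i)}_{\mu\lambda}(X)=
\prod_{\nu\nearrow\mu,\ \nu\ne\lambda}
\frac{\mathcal J_i-c(\mu/\nu)}{c(\mu/\lambda)-c(\mu/\nu)}\;
\frac{\partial s_\mu(X)}{\partial x_i}.
\]

\begin{consequence}
For every $n$ and $r$,
\begin{equation}\label{MS}
\langle|U_{ij}|^2\rangle_r=\sum_{\lambda\nearrow\mu}r_\lambda(n)\,
\frac{d_\lambda H_\lambda^2}{d_\mu H_\mu^2}\;
\mathcal P^{(i)}_{\mu\lambda}(X)\,\mathcal P^{(j)}_{\mu\lambda}(Y).
\end{equation}
For $r(h)=1/h$ the coefficient is $H_\lambda/(d_\mu H_\mu^2)$, and this is
the formula of Morozov and Sifat.
\end{consequence}

{\em Proof}. Let $k=1$ and
$\varphi_i^{\lambda\mu}(X)=(e_{ii}\otimes\pi(X))^\mu$, which is a scalar.
Taking residues in (\ref{PhiPhi}) gives
\[
\langle|U_{ij}|^2\rangle_r=\sum_{\lambda\nearrow\mu}r_\lambda(n)
\frac{d_\lambda}{d_\mu}\,\varphi_i^{\lambda\mu}(X)\,\varphi_j^{\lambda\mu}(Y).
\]
By (\ref{dunkl}),
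$\mathcal J_i\varphi_i^{\lambda\mu}=c(\mu/\lambda)\varphi_i^{\lambda\mu}$.

Let $Q_\mu$ be the isotypic projector in $V^{\otimes|\mu|}$ and
$f^\mu=|\mu|!/H_\mu$. Differentiate
$f^\mu s_\mu(X)=\Tr(Q_\mu X^{\otimes|\mu|})$ with respect to $x_i$. The
projector commutes with permutations, and $V_\lambda$ occurs $f^\lambda$
times in $V^{\otimes(|\mu|-1)}$. Hence
\[
\frac{\partial s_\mu}{\partial x_i}
=\frac{|\mu|}{f^\mu}\sum_{\lambda\nearrow\mu}f^\lambda\varphi_i^{\lambda\mu}
=\sum_{\lambda\nearrow\mu}\frac{H_\mu}{H_\lambda}\varphi_i^{\lambda\mu}.
\]
The contents of the corners of $\mu$ are distinct, so
$\mathcal P^{(i)}_{\mu\lambda}=(H_\mu/H_\lambda)\varphi_i^{\lambda\mu}$.
$\Box$

\section{The pair correlator as a finite sum of determinants}

In this section $r(h)\ne0$ for all $h\ge1$. Put $R(h)=1/r(h)$, $R(0)=0$
and $g(-1)=0$, so that $g(h-1)=R(h)g(h)$ for all $h\ge0$. Take $w,v$
outside the spectra of $X,Y$ with $wv\ne R(h)$ for all $h\ge0$. Define
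\begin{equation}\label{Lam}
\Lambda(z;t)=\sum_{h\ge0}g(h)\,\frac{R(h)-wv}{z-h}\,t^h,\qquad
\mathcal D(z)=\det\Big(K(x_iy_j)+\frac{\Lambda(z;x_iy_j)}{(x_i-w)(y_j-v)}\Big),
\end{equation}
and
\[
\mathcal D_\infty=\det K(x_iy_j),\qquad
\kappa=n+\sum_i\frac{w}{x_i-w}+\sum_j\frac{v}{y_j-v},\qquad
W=\Tr\frac1{X-w}\,U\frac1{Y-v}\,U^+ .
\]

\begin{theorem}\label{thP}
We have
\begin{equation}\label{pair1}
\langle W\rangle_r=\frac{c_n}{\Delta(x)\Delta(y)}
\sum_{h\ge0}\frac{1}{R(h)-wv}\Res_{z=h}\mathcal D(z).
\end{equation}
Suppose that $R$ extends to a rational function with $R(0)=0$, that
$R(\infty)\ne wv$, and that the roots of $R(z)=wv$ are simple. Then
\begin{equation}\label{pair2}
\langle W\rangle_r=\frac{c_n}{\Delta(x)\Delta(y)}\Bigg[
\sum_{z:\ R(z)=wv}\frac{\mathcal D_\infty-\mathcal D(z)}{R'(z)}
+\frac{\kappa\,\mathcal D_\infty}{R(\infty)-wv}\Bigg].
\end{equation}
The last term is absent if $R(\infty)=\infty$.
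\end{theorem}

{\em Proof}. Put $\zeta=w/(x-w)$ and $\zeta'=v/(y-v)$. The diagrams of
size 1 are $(a_1,b_1)=(h-1,h)$ with $h\ge1$. For such a diagram $L=h$ and
$\psi_e^D(x)=x^e(1+\zeta/(h-e))$. The borders of $B_D$ are
$\beta(x)=x^h/(x-w)$ and $\beta'(y)=y^h/(y-v)$. The kernel $K_D$ is the
value at $z=h$ of
\[
E(z)=\sum_{e\ge0}g(e)(xy)^e\,\frac{(z-e+\zeta)(z-e+\zeta')}{(z-e)(z-e-1)}
\]
with the terms $e=h-1$ and $e=h$ removed. The fraction here equals
\[
1-\frac{\zeta\zeta'}{z-e}+\frac{(1+\zeta)(1+\zeta')}{z-e-1}.
\]
Therefore $E(z)=K(xy)+\Lambda(z;xy)/((x-w)(y-v))$, the kernel of
$\mathcal D(z)$.

Near $z=h$ we get
\[
E(z)=\frac{g(h)(R(h)-wv)}{z-h}\,\beta(x)\beta'(y)+K_D(x,y)+E_0+O(z-h),
\]
\[
E_0=g(h-1)(xy)^{h-1}(1-\zeta\zeta')-g(h)(xy)^h(\zeta+\zeta'+\zeta\zeta').
\]
We have $x^{h-1}(1+\zeta)=\beta$ and $x^h\zeta=w\beta$, similarly for $y$,
and
\[
1-\zeta\zeta'=(1+\zeta)+(1+\zeta')-(1+\zeta)(1+\zeta').
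\]
So $E_0$ has the form $\beta(x)f_1(y)+f_2(x)\beta'(y)$. Adding it to $K_D$
does not change the bordered determinant. The polar part of $E$ has rank
one, so $\mathcal D$ has at most a simple pole at $z=h$ (also for $h=0$).
For $h\ge1$,
\[
\Res_{z=h}\mathcal D=g(h)(R(h)-wv)\,B_D .
\]
Since $\omega_D=g(h-1)=R(h)g(h)$ and $R(0)=0$, Theorem \ref{thU} gives
\begin{equation}\label{aux}
\big\langle\Tr\xi(X;w)U\xi(Y;v)U^+\big\rangle_r
=\frac{c_n}{\Delta(x)\Delta(y)}\sum_{h\ge0}
\Big(1+\frac{wv}{R(h)-wv}\Big)\Res_{z=h}\mathcal D .
\end{equation}

On the circles $|z|\in\frac12+\mathbb Z_{\ge0}$ we have
$|z-h|^{-1}\le(1+2h)/|z|$. Hence
$\Lambda(z;t)=(t-wv)K(t)/z+O(z^{-2})$ on them. Also
$(xy-wv)/((x-w)(y-v))=1+\zeta+\zeta'$. It follows that
\begin{equation}\label{asym}
\mathcal D(z)=\mathcal D_\infty(1+\kappa/z)+O(z^{-2})
\end{equation}
on these circles, and so
$\sum_h\Res_{z=h}\mathcal D=\kappa\mathcal D_\infty$. The trace in
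(\ref{aux}) equals $\kappa+wvW$. Subtracting
$\kappa\langle1\rangle_r$ from (\ref{aux}) gives (\ref{pair1}).

For rational $R$, integrate
$(\mathcal D(z)-\mathcal D_\infty)/(R(z)-wv)$ over the same circles. By
(\ref{asym}) the integrals, divided by $2\pi i$, tend to
$\kappa\mathcal D_\infty/(R(\infty)-wv)$. The poles are the integers
$h\ge0$ and the roots of $R(z)=wv$. The residue theorem and
(\ref{pair1}) give (\ref{pair2}). $\Box$

\medskip
The weight ${}_pF_s(\alpha_1,\dots,\alpha_p;\beta_1,\dots,\beta_s|XUYU^+)$
with $p\le s+1$ corresponds to
\[
R(z)=z\,\frac{\prod_{i=1}^s(z+\beta_i-n)}{\prod_{i=1}^p(z+\alpha_i-n)} .
\]
For generic parameters the sum in (\ref{pair2}) then has $s+1$ terms,
whatever the value of $n$. Here are the three simplest cases.

(1) For $e^{\Tr XUYU^+}$ we have $R(z)=z$. The only root is $z=wv$, and
$\Lambda(wv;t)=-e^t$. We recover Morozov's formula in the form of
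\cite{BE,Ey}:
\[
\frac{\langle W\rangle_r}{\langle1\rangle_r}=1-
\frac{\det\Big(e^{x_iy_j}\big[1-\frac1{(x_i-w)(y_j-v)}\big]\Big)}{\det e^{x_iy_j}} .
\]

(2) For $\det(1-XUYU^+)^{-\alpha}$ put $\nu=\alpha-n$ and assume
$\nu\ne0,-1,-2,\dots$. Then $R(z)=z/(z+\nu)$ and $K(t)=(1-t)^{-\nu-1}$.
The only root is $z=\nu wv/(1-wv)$. At it $R'=(1-wv)^2/\nu$ and
$\Lambda=-(1-wv)(1-t)^{-\nu}/\nu$. Therefore
\[
\frac{\langle W\rangle_r}{\langle1\rangle_r}=\frac{\kappa}{1-wv}
+\frac{\nu}{(1-wv)^2}\Bigg[1-
\frac{\det\Big((1-x_iy_j)^{-\nu-1}
\big[1-\frac{(1-wv)(1-x_iy_j)}{\nu(x_i-w)(y_j-v)}\big]\Big)}
{\det(1-x_iy_j)^{-\nu-1}}\Bigg].
\]

(3) For ${}_0F_1(\beta|XUYU^+)$ put $\nu=\beta-n$. Then $R(z)=z(z+\nu)$
and $K(t)={}_0F_1(\nu+1|t)$. There are two roots $z_\pm$ of
$z(z+\nu)=wv$, and $\Lambda(z_\pm;t)=z_\mp K(t)-tK'(t)$. The answer is a
difference of two Bessel determinants:
\[
\frac{\langle W\rangle_r}{\langle1\rangle_r}
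=\frac{\mathcal D(z_-)-\mathcal D(z_+)}{(z_+-z_-)\,\mathcal D_\infty}.
\]

\section{Mixed correlators of two-matrix models by biorthogonal
polynomials}

Consider Hermitian matrices $M_1,M_2$ coupled by $\tau_r(n,M_1M_2,I_n)$,
as in the multi-matrix models of \cite{Or}. Let the potentials be given
by compactly supported measures $\nu_1,\nu_2$ on the real line. We assume
that our convergence condition holds on their supports, and that the
points $w_p,v_p$ lie off the supports. The normalized average is
\[
{\bf E}\,F=\frac1{\mathcal Z}\int\langle F\rangle_r\,
\Delta(x)^2\Delta(y)^2\prod_{i=1}^nd\nu_1(x_i)\,d\nu_2(y_i),
\]
where the partition function $\mathcal Z$ is assumed to be nonzero.

By (\ref{orlov}), $\mathcal Z$ is a multiple of the determinant of the
pairing $\iint f_1(x)f_2(y)K(xy)\,d\nu_1d\nu_2$ on polynomials of degree
less than $n$. So there are bases $\varpi_i(x)$ and $\tilde\varpi_j(y)$ of
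these polynomials that are biorthonormal for this pairing.

\begin{consequence}
Let $\bar B_D$ be the determinant (\ref{BD}) with its three nonzero
blocks replaced by
\[
\iint\varpi_i\tilde\varpi_jK_D\,d\nu_1d\nu_2,\qquad
\int\varpi_i\,\psi^D_{a_l}(x;w)\,d\nu_1\otimes I,\qquad
I\otimes\int\tilde\varpi_j\,\psi^D_{a_{l'}}(y;v)\,d\nu_2 .
\]
Then all mixed correlators of the model are given by
\[
{\bf E}\,F_{\sigma\sigma'}=\sum_D\omega_D\Tr_{\sigma\sigma'}\bar B_D .
\]
Under the hypotheses of (\ref{pair2}),
\[
{\bf E}\Tr\frac1{M_1-w}\,\frac1{M_2-v}
=\sum_{z:\ R(z)=wv}\frac{1-\det(I_n+\Theta(z))}{R'(z)}
+\frac{{\bf E}\,\kappa}{R(\infty)-wv},
\]
where
\[
\Theta_{ij}(z)=\iint\frac{\varpi_i(x)\,\tilde\varpi_j(y)\,\Lambda(z;xy)}
{(x-w)(y-v)}\,d\nu_1(x)\,d\nu_2(y).
\]
\end{consequence}

{\em Proof}. Let $\mathcal K$ be a kernel with values in a commutative
algebra. Andr\'eief's identity, applied in $x$ and in $y$, gives
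\[
\int\Delta(x)\Delta(y)\det\mathcal K(x_i,y_j)\prod_id\nu_1(x_i)\,d\nu_2(y_i)
={\rm const}\cdot\det\iint\varpi_i\tilde\varpi_j\,\mathcal K\,d\nu_1d\nu_2 ,
\]
with a constant that does not depend on $\mathcal K$. For
$\mathcal K=K(xy)$ the last determinant is 1. Apply the identity to
(\ref{tdet}) and to $\mathcal D(z)$, and divide by $\mathcal Z$. The
bounds in the proof of Theorem \ref{thU} are uniform on the supports, so
the sum over $D$ commutes with the integral. $\Box$

\medskip
For $R(z)=z$ the second formula is that of Bertola and Eynard \cite{BE}.

\end{document}
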